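\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rDom}{\textsc{Distance-$r$ Dominating Set}}
\newcommand{\rInd}{\textsc{Distance-$r$ Independent Set}}

\title{Domination and Independence from One Semi-ladder Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fabia\'nski, Pilipczuk, Siebertz, and Toru\'nczyk solved \rDom{} and \rInd{} in time $2^{\Oh(k\log k)}\cdot\|G\|$ on nowhere dense classes, and the former also on several other classes. Their main combinatorial theorem is a weak Helly property for independence, proved by induction along the Splitter game. We derive these results from a single bound on semi-ladders, which follows in a few lines from uniform quasi-wideness. The idea is to let a progressive algorithm record whole paths as witnesses. The Splitter game, stability, Ramsey arguments, and the neighborhood complexity theorem are no longer needed.
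\end{abstract}

\section{Introduction}\label{sec:intro}

Finding $k$ vertices that are close to everything, or $k$ vertices that are far from each other, is believed to be intractable on general graphs, even with $k$ as a parameter. Both tasks become tractable on sparse graphs. The appropriate notion of sparsity is due to Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{sparsity}: a class is \emph{nowhere dense} if, for each $r$, some clique is not a depth-$r$ minor of any of its members. Planar graphs are an example.

Fabia\'nski, Pilipczuk, Siebertz, and Toru\'nczyk~\cite{FPST} approached the two problems by \emph{progressive exploration}. An algorithm of this kind keeps a collection of witnesses, proposes a candidate that none of them refutes, and enlarges the collection if the candidate fails. For domination they bound the number of rounds by a short argument. Independence takes much more work. They show that the absence of a solution has a small certificate, which they call the \emph{weak Helly property}, by a recursion along a winning strategy in the Splitter game. One algorithm then follows from this property, Ramsey's theorem, and the stability of nowhere dense classes. A second, faster one runs the recursion explicitly and uses the neighborhood complexity theorem.

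We give a short proof of their results. Let $\|G\|$ be the number of vertices plus the number of edges of $G$, and fix $r\in\N$. We prove the following.
\begin{itemize}
\item \rDom{} can be solved in time $2^{\Oh(k\log k)}\cdot\|G\|$ on nowhere dense classes, on their powers, on map graphs, and, for $r=1$, on $K_{t,t}$-free graphs. The same bound holds for all domination-type problems of size $k$, for which~\cite{FPST} gives $2^{\Oh(k^2\log k)}\cdot\|G\|$ (Theorem~\ref{thm:dom}).
\item On nowhere dense classes, distance-$r$ independence has the weak Helly property, with certificates of size polynomial in $k$ (Theorem~\ref{thm:helly}).
\item On nowhere dense classes, a distance-$r$ independent set of size $k$, or a certificate that there is none, can be found in time $2^{\Oh(k\log k)}+k^{\Oh(1)}\cdot\|G\|$ (Theorem~\ref{thm:ind}).
\end{itemize}

The new step concerns independence. A failed candidate yields a vertex $w_i$ and a small dominating set $D_i$. We add to the witnesses a short path from $D_i$ to \emph{each} of $w_1,\ldots,w_i$. If this goes on for long, uniform quasi-wideness provides a small set $S$ separating many of the vertices $w_i$. Each of the corresponding rounds, apart from the first two, must then have added a new vertex of $S$ to the witnesses. As $S$ is small, the process stops.

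Besides uniform quasi-wideness in its qualitative form, we quote only the description of map graphs by planar graphs. Both are also used in~\cite{FPST}. Earlier work, and the ideas we take from it, are discussed at the end of Section~\ref{sec:algo}.

\section{Complexity measures for distances}\label{sec:measures}

Graphs are finite, undirected, and nonempty. We assume $k\ge2$ throughout, and $\Oh(\cdot)$ hides dependence on the radius $r$ and on the graph class. A set $D$ \emph{distance-$r$ dominates} $G$ if every vertex is within distance $r$ of $D$. A set is \emph{distance-$r$ independent} if its elements are pairwise at distance more than $r$.

\paragraph*{Profiles and links.}
The \emph{profile} of a vertex $u$ on a set $Q$ records $\dist(u,v)$ for every $v\in Q$, with all values above $r$ replaced by $\infty$. There are at most $(r+2)^{|Q|}$ profiles on $Q$. We say that $Q$ \emph{links} vertices $a$ and $b$ if
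\[
\dist(a,v)+\dist(v,b)\le r\qquad\text{for some }v\in Q.
\]
This depends only on the profiles of $a$ and $b$ on $Q$. The set $V(G)$ links $a$ and $b$ exactly when $\dist(a,b)\le r$.

\paragraph*{Semi-ladders.}
Vertices $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$ form a \emph{$q$-semi-ladder} of order $n$ if $\dist(a_i,b_j)\le q$ for all $j<i$ and $\dist(a_i,b_i)>q$ for all $i$. Excluding long semi-ladders limits the number of profiles. The routine proof is in Section~\ref{sec:omitted}.

\begin{lemma}\label{lem:profiles}
Suppose $G$ has no $q$-semi-ladder of order $\ell$ for any $q\le r$. Then the vertices of $G$ have at most $(|Q|+1)^{\ell(r+1)}$ different profiles on any set $Q\subseteq V(G)$.
\end{lemma}

\paragraph*{Traced semi-ladders.}
In the following relaxation, $a_i$ may be close to $b_i$, provided that no short connection between them uses a vertex recorded earlier.

\begin{definition}
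A \emph{traced $r$-semi-ladder} of order $n$ in $G$ consists of vertices $a_1,\ldots,a_n$, $b_1,\ldots,b_n$ and vertex sets $\emptyset=Q_0\subseteq Q_1\subseteq\ldots\subseteq Q_n$ such that for every $i\in\{1,\ldots,n\}$:
\begin{itemize}
\item[(T1)] $b_i\in Q_i$, and for each $j<i$ there is a path of length at most $r$ from $a_i$ to $b_j$ in $G[Q_i]$;
\item[(T2)] $Q_{i-1}$ does not link $a_i$ and $b_i$.
\end{itemize}
\end{definition}

Every subsequence of the triples $(a_i,b_i,Q_i)$ is again a traced $r$-semi-ladder. An ordinary $r$-semi-ladder becomes a traced one by setting $Q_1=\ldots=Q_n=V(G)$.

\section{Domination and independence problems}\label{sec:problems}

Both problems will be handled by the next theorem, which we prove in Section~\ref{sec:helly}.

\begin{theorem}\label{thm:traced}
For every nowhere dense class $\Cc$ and $r\in\N$ there is $\ell\ge1$ such that no graph in $\Cc$ has a traced $r$-semi-ladder of order $\ell$.
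\end{theorem}

\paragraph*{Domination problems.}
Following~\cite{FPST}, a \emph{positive distance formula} $\varphi(\bar x;\bar y)$ of size $k$ and radius at most $r$ is built with $\wedge$ and $\vee$ from $k$ occurrences of atoms $\dist(x,y)\le q$, where $x$ is in $\bar x$, $y$ is in $\bar y$, and $q\le r$. Its \emph{domination-type problem} asks for a tuple $\bar a$ such that $\varphi(\bar a;\bar b)$ holds for all $\bar b$. We call such a tuple a \emph{solution}. The formula $\bigvee_{i=1}^k\dist(x_i,y)\le r$ gives \rDom.

For $s\geq 1$, the \emph{power} $H^s$ has vertex set $V(H)$ and joins vertices whose distance in $H$ is at most $s$. We write $\Dd^s=\{H^s\colon H\in\Dd\}$. A graph is \emph{$K_{t,t}$-free} if it has no $K_{t,t}$ subgraph. \emph{Map graphs} are the graphs of touching regions in the plane, and we use them only through Theorem~\ref{thm:map}. The passage from Theorem~\ref{thm:traced} to these classes is given in Section~\ref{sec:omitted}.

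\begin{corollary}\label{cor:classes}
Let $r\in\N$. Suppose that $\Cc$ is nowhere dense, or $\Cc=\Dd^s$ for a nowhere dense class $\Dd$, or $\Cc$ is the class of map graphs, or $r=1$ and $\Cc$ is the class of $K_{t,t}$-free graphs. Then there is $\ell$ such that no graph in $\Cc$ has a $q$-semi-ladder of order $\ell$ for any $q\le r$.
\end{corollary}

\paragraph*{Independence problems.}
Call a tuple $(x_1,\ldots,x_k)$ of vertices, possibly with repetitions, \emph{$Q$-free} if $Q$ does not link $x_g$ and $x_h$ for any $g\ne h$. A distance-$r$ independent set of size $k$ gives a tuple that is $Q$-free for every $Q$. Hence a set $Q$ with no $Q$-free $k$-tuple certifies that no such independent set exists. We call it a \emph{dependence core}.

\begin{theorem}\label{thm:helly}
For every nowhere dense class $\Cc$ and $r\in\N$ there is $\ell$ such that, for all $k$, every $G\in\Cc$ has either a distance-$r$ independent set of size $k$ or a dependence core of size at most $(r+1)k^{2\ell}$.
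\end{theorem}

In the terminology of~\cite{FPST}, a tuple is $Q$-free when it satisfies the formula $\eta^k_r(\bar x;y)$ for all $y\in Q$. Thus Theorem~\ref{thm:helly} is the weak $p$-Helly property of $\eta^k_r(\Cc)$ with $p=(r+1)k^{2\ell}$. It contains Theorems~12 and~34 of~\cite{FPST}.

\section{Algorithms}\label{sec:algo}

We describe one algorithm for each kind of problem. Both run on arbitrary graphs, and neither needs to know the class or the number $\ell$.

\paragraph*{Branching Algorithm.}
Let $\varphi(\bar x;\bar y)$ be a positive distance formula with atoms $\alpha_1,\ldots,\alpha_k$, and discard the variables that occur in no atom. Let $r_t\le r$ be the radius of $\alpha_t$. Given tuples $\bar a$ and $\bar b$, write $\bar a[t]$ and $\bar b[t]$ for the values of the two variables of $\alpha_t$. So $\alpha_t$ says that $\dist(\bar a[t],\bar b[t])\le r_t$.

The algorithm is recursive. A call receives lists of vertices $B_1,\ldots,B_k$, which are empty in the first call. A tuple $\bar a$ \emph{respects} the lists if $\dist(\bar a[t],b)\le r_t$ for all $t$ and all $b\in B_t$.

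\begin{quote}
\textbf{Candidate Step:} Find a tuple $\bar a$ that respects the lists. If there is none, end this call.

\textbf{Witness Step:} Find $\bar b$ such that $\varphi(\bar a;\bar b)$ fails. If there is none, output $\bar a$ and halt. Otherwise, for each atom $\alpha_t$ that fails on $(\bar a,\bar b)$, make a recursive call with $\bar b[t]$ appended to $B_t$.
\end{quote}

\begin{lemma}\label{lem:branching}
Suppose $G$ has no $q$-semi-ladder of order $\ell$ for any $q\le r$. Then the Branching Algorithm makes at most $k^{k\ell}$ calls, each taking time $\Oh(k\ell\|G\|+k2^k)$, and it outputs a solution whenever one exists.
\end{lemma}

\begin{proof}
Suppose $B_t=(b_1,\ldots,b_n)$ in some call, and let $a_i$ be the value of $\bar a[t]$ in the ancestor call that appended $b_i$. These vertices form an $r_t$-semi-ladder, so $n<\ell$. Hence the recursion has depth at most $k(\ell-1)$, and there are at most $k^{k\ell}$ calls.

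Any output is a solution. Conversely, let a solution $\bar a^*$ respect the lists of some call, as it does in the first call. This call finds a candidate $\bar a$. Unless it outputs $\bar a$, it finds $\bar b$ such that $\varphi(\bar a;\bar b)$ fails while $\varphi(\bar a^*;\bar b)$ holds. Since $\varphi$ is positive, some atom fails on $(\bar a,\bar b)$ and holds on $(\bar a^*,\bar b)$. Then $\bar a^*$ respects the lists of the corresponding recursive call. The recursion is finite, so a solution is output.

For the Candidate Step, run a breadth-first search from each listed vertex and choose the entries of $\bar a$ separately. For the Witness Step, run one from each entry of $\bar a$. If a variable $y$ of $\bar y$ occurs in $k_y$ atoms, keep one value of $y$ for each realized vector of truth values of these atoms. This leaves at most $\prod_y2^{k_y}=2^k$ tuples $\bar b$ to test.
\end{proof}

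\paragraph*{Path Algorithm.}
We turn to independence. Set $Q_0=\emptyset$. Round $i=1,2,\ldots$ has three steps.

\begin{quote}
\textbf{Candidate Step:} Find a $Q_{i-1}$-free tuple $(x_1,\ldots,x_k)$. If there is none, output $Q_{i-1}$ and halt.

\textbf{Exchange Step:} For $h=1,\ldots,k$ in turn, consider $D=\{x_g\colon g\ne h\}$. If $D$ distance-$r$ dominates $G$, set $w_i=x_h$ and $D_i=D$, and go to the Witness Step. If not, replace $x_h$ by a vertex at distance more than $r$ from $D$. Once all $k$ entries have been replaced, output $\{x_1,\ldots,x_k\}$ and halt.

\textbf{Witness Step:} For every $j\le i$, choose a path $P_{i,j}$ of length at most $r$ that starts in $D_i$ and ends at $w_j$. Obtain $Q_i$ by adding the vertices of these paths to $Q_{i-1}$.
\end{quote}

Both kinds of output are correct. The Candidate Step outputs a dependence core by definition. When the Exchange Step produces an output, each final entry $x_h$ was chosen at distance more than $r$ from the final entries $x_1,\ldots,x_{h-1}$. So the output is a distance-$r$ independent set of size $k$.

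Call a round \emph{full} if it reaches the Witness Step.

\begin{lemma}\label{lem:rounds}
Suppose $G$ has no traced $r$-semi-ladder of order $\ell$. Then the Path Algorithm performs fewer than $k^{\ell-1}$ full rounds, and every set $Q_i$ has size at most $(r+1)k^{2\ell}$.
\end{lemma}

\begin{proof}
A replacement in the Exchange Step keeps the tuple $Q_{i-1}$-free, because the new entry is at distance more than $r$ from all the others. Therefore, in every full round $i$,
\begin{equation}\label{eq:unlinked}
Q_{i-1}\text{ links no vertex of }D_i\text{ with }w_i.
\end{equation}

We claim that in every set $I$ of at least $k^{m-1}$ full rounds we can select $i_1<\ldots<i_m$ and vertices $a_t\in D_{i_t}$ so that $P_{i_t,i_u}$ starts at $a_t$ whenever $u<t$. For $m=1$ any choice works. For $m\ge2$, let $i_m=\max I$. There are at least $k^{m-1}-1\ge(k-1)k^{m-2}$ other rounds $j\in I$, while $|D_{i_m}|\le k-1$. So for at least $k^{m-2}$ of these rounds $j$, the paths $P_{i_m,j}$ start at a common vertex $a_m\in D_{i_m}$. Induction applied to these rounds proves the claim.

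If there were $k^{\ell-1}$ full rounds, the claim with $m=\ell$ would give triples $(a_t,w_{i_t},Q_{i_t})$ forming a traced $r$-semi-ladder of order $\ell$. Indeed, (T1) holds by the Witness Step, and (T2) follows from~\eqref{eq:unlinked} because the sets $Q_i$ increase. Thus there are fewer than $k^{\ell-1}$ full rounds. Together they add at most $k^{2\ell}$ paths, each with at most $r+1$ vertices.
\end{proof}

\paragraph*{Algorithmic consequences.}
Corollary~\ref{cor:classes} and Lemma~\ref{lem:branching} immediately give the following, which contains Theorem~21 of~\cite{FPST}.

\begin{theorem}\label{thm:dom}
Let $\Cc$ and $r$ be as in Corollary~\ref{cor:classes}. Every domination-type problem of size $k$ and radius at most $r$, and in particular \rDom, can be solved on $\Cc$ in time $2^{\Oh(k\log k)}\cdot\|G\|$.
\end{theorem}

The next statement contains Theorems~23 and~40 of~\cite{FPST}.

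\begin{theorem}\label{thm:ind}
Let $\Cc$ be nowhere dense and $r\in\N$. Given $G\in\Cc$ and $k$, the Path Algorithm finds a distance-$r$ independent set of size $k$, or a dependence core of size $k^{\Oh(1)}$, in time $2^{\Oh(k\log k)}+k^{\Oh(1)}\cdot\|G\|$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:traced} and Lemma~\ref{lem:rounds}, there are $k^{\Oh(1)}$ rounds and $|Q_i|\le k^{\Oh(1)}$ throughout. The Exchange Step takes at most $k$ breadth-first searches, and the paths of the Witness Step are read off one search from $D_i$.

In the Candidate Step, compute all profiles on $Q_{i-1}$ by a search from each vertex of $Q_{i-1}$. Group the vertices by profile using radix sort, and keep one representative of each group. This takes time $k^{\Oh(1)}\cdot\|G\|$. By Corollary~\ref{cor:classes} and Lemma~\ref{lem:profiles}, there are $k^{\Oh(1)}$ representatives. Whether a tuple is $Q_{i-1}$-free depends only on the profiles of its entries. So it suffices to test the $2^{\Oh(k\log k)}$ tuples of representatives, with repetitions allowed, each in time $k^{\Oh(1)}$.
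\end{proof}

\paragraph*{Discussion of related results.}
The closest work is~\cite{FPST}, and several ingredients come from there: semi-ladders, profiles and the search over them, linking (called \emph{capturing} there), the pigeonhole selection in Lemma~\ref{lem:rounds}, and the reductions behind Corollary~\ref{cor:classes}. The Exchange Step is a one-pass form of their Lemma~35. The use of two paths and equal profiles in Section~\ref{sec:helly} follows their Lemma~29, which in turn resembles an argument of Dawar and Kreutzer~\cite{DK}. What we add is the Witness Step of the Path Algorithm, the notion of a traced semi-ladder, and the count of separator vertices that bounds its order.

To our knowledge, the only earlier proof of the weak Helly property is the Splitter game argument of~\cite{FPST}, also presented by Fabia\'nski~\cite{Fab}. That argument has one by-product that we do not recover: it builds the set serving as a core in time $k^{\Oh(1)}\cdot\|G\|$, whereas we spend an additional $2^{\Oh(k\log k)}$. This does not affect the theorems above, since~\cite{FPST} spends the same additional time on testing the set.

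Other algorithms for independence rely on reduction rules. They include the kernel of Pilipczuk and Siebertz~\cite{PS} for nowhere dense classes, and the algorithm of Dreier, M\"ahlmann, and Siebertz~\cite{DMS} for semi-ladder-free classes, which uses indiscernible sequences. Bosek et al.~\cite{BNPZ} recently gave dynamic versions of the algorithms of~\cite{FPST} on classes of bounded expansion.

The principle behind the Branching Algorithm is known. Guillemot~\cite{Gui}, adapting an algorithm of Langerman and Morin~\cite{LM}, solves \textsc{Set Cover} in semi-ladder-free hypergraphs by such a search tree. Abbasi et al.~\cite{Abb} keep one list of distance requests per center in clustering problems. We keep one list per atom of the formula, and use breadth-first search to avoid constructing the hypergraph of balls.

\section{Helly property for domination and independence}\label{sec:helly}

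We use the fact that nowhere dense classes are \emph{uniformly quasi-wide}.

\begin{theorem}[\cite{NOdM,sparsity}]\label{thm:uqw}
For every nowhere dense class $\Cc$ and $d\in\N$ there are $s\in\N$ and a function $N\colon\N\to\N$ with the following property. If $G\in\Cc$, $m\in\N$, and $W\subseteq V(G)$ has at least $N(m)$ elements, then there are a set $S\subseteq V(G)$ with $|S|\le s$ and a set $A\subseteq W\setminus S$ with $|A|\ge m$ such that $A$ is distance-$d$ independent in $G-S$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:traced}]
Take $s$ and $N$ from Theorem~\ref{thm:uqw} for $d=2r$, and let $\ell=N\big((s+3)(r+2)^s\big)$. Suppose that $G\in\Cc$ has a traced $r$-semi-ladder of order $\ell$.

The vertices $b_i$ are distinct. Indeed, if $b_j=b_i$ with $j<i$, then by (T1) this vertex lies in $Q_{i-1}$ and within distance $r$ of $a_i$, contrary to (T2). So we may apply Theorem~\ref{thm:uqw} to $\{b_1,\ldots,b_\ell\}$, obtaining $S$ and $A$. Some $s+3$ vertices of $A$ have the same profile on $S$ in $G$. After passing to a subsequence, we may assume that these are $b_1,\ldots,b_{s+3}$.

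Fix $i\in\{3,\ldots,s+3\}$. By (T1), $G[Q_i]$ contains paths of length at most $r$ from $a_i$ to $b_1$ and from $a_i$ to $b_2$. Together they form a walk of length at most $2r$ between $b_1$ and $b_2$, and such a walk must meet $S$. Let $v\in S$ lie on the path to $b_j$, where $j\in\{1,2\}$. As $b_i$ and $b_j$ have the same profile on $S$,
\[
\dist(a_i,v)+\dist(v,b_i)=\dist(a_i,v)+\dist(v,b_j)\le r.
\]
By (T2) we have $v\notin Q_{i-1}$, so $v\in Q_i\setminus Q_{i-1}$.

Hence $S$ meets each of the $s+1$ pairwise disjoint sets $Q_i\setminus Q_{i-1}$, for $3\le i\le s+3$. This contradicts $|S|\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
Take $\ell$ from Theorem~\ref{thm:traced} and run the Path Algorithm on $G$. By Lemma~\ref{lem:rounds}, it halts with a distance-$r$ independent set of size $k$ or with a dependence core of size at most $(r+1)k^{2\ell}$.
\end{proof}

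\section{Omitted proofs}\label{sec:omitted}

Two routine verifications remain. Neither is needed for Theorem~\ref{thm:helly}.

\begin{proof}[Proof of Lemma~\ref{lem:profiles}]
Call $\{v\in Q\colon\dist(u,v)\le q\}$ the \emph{$q$-ball of $u$ in $Q$}. The profile of $u$ is determined by these sets for $q=0,\ldots,r$. So it suffices to show that, for fixed $q\le r$, there are at most $(|Q|+1)^\ell$ such sets.

Given a $q$-ball $X$, choose an inclusion-minimal $T\subseteq X$ such that $X$ is the intersection of all $q$-balls containing $T$. Such a set exists, because $T=X$ qualifies. Write $T=\{b_1,\ldots,b_n\}$. By minimality, for each $i$ there is a vertex $a_i$ whose $q$-ball contains $T\setminus\{b_i\}$ but not $b_i$. These vertices form a $q$-semi-ladder, so $n<\ell$. Thus $X$ is determined by a subset of $Q$ with fewer than $\ell$ elements, and there are at most $(|Q|+1)^\ell$ such subsets.
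\end{proof}

For map graphs we use a theorem of Chen, Grigni, and Papadimitriou.

\begin{theorem}[\cite{CGP}]\label{thm:map}
For every map graph $G$ there is a planar bipartite graph $H$, with $V(G)$ as one side, such that distinct vertices are adjacent in $G$ exactly when they have a common neighbor in $H$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
It is enough to bound the order of $q$-semi-ladders for each $q\le r$ separately. For nowhere dense classes, this is Theorem~\ref{thm:traced} with radius $q$. A $q$-semi-ladder in $H^s$ is a $qs$-semi-ladder in $H$. A $q$-semi-ladder in a map graph is a $2q$-semi-ladder in the planar graph of Theorem~\ref{thm:map}. So these two cases reduce to the first.

Finally, let $q\le1$ and consider a $q$-semi-ladder of order $3t$. For $j<i$ we have $a_j\ne a_i$, since $b_j$ is within distance $q$ of $a_i$ but not of $a_j$. Likewise $b_j\neq b_i$, since $a_i$ is within distance $q$ of $b_j$ but not of $b_i$. Hence at least $t$ of the vertices $a_{t+1},\ldots,a_{3t}$ lie outside $\{b_1,\ldots,b_t\}$. Each of them is adjacent to all of $b_1,\ldots,b_t$, which gives a $K_{t,t}$ subgraph.
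\end{proof}

\end{document}
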